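\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Bp}{\dot B^{\frac3p-1}_{p,\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of well-posedness for the micropolar system]
{A short proof of global well-posedness for the micropolar fluid system in the critical Besov spaces}
\author{Claude}
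\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Miao on the global well-posedness of the 3-D micropolar fluid system for small data in $\dot B^{3/p-1}_{p,\infty}$. The energy inequality for the symbol, read at complex frequencies, shows that the Green matrix of the linearized system has a Gaussian bound for all times. No transformation of the unknowns, spectral computation or separation of low and high frequencies is needed. One contraction then gives existence, continuity in time and decay, for every $1\le p<\infty$. Uniqueness is proved in the whole solution space, without smallness of the second solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for incompressible micropolar fluids in $\R^+\times\R^3$:
\begin{equation}\label{eq:mp}
\left\{
\begin{aligned}
&\p_tu-(\chi+\nu)\Delta u+u\cdot\na u+\na\pi-2\chi\na\times\omega=0,\\
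&\p_t\omega-\mu\Delta\omega+u\cdot\na\omega+4\chi\omega-\kappa\na\dv\omega-2\chi\na\times u=0,\\
&\dv u=0,\\
&(u,\omega)|_{t=0}=(u_0,\omega_0).
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $u$, the micro-rotation $\omega$ and the pressure $\pi$. As in \cite{CM}, the viscosities are normalized by $\chi=\nu=\frac12$ and $\kappa=\mu=1$; see Remark \ref{rem:visc} for other values.

Eringen \cite{Er} introduced the model to describe fluids carrying small rigid particles which rotate. For weak and strong solutions we refer to Galdi and Rionero \cite{GR} and to the book \cite{Lu}. When $\chi=0$ the first equation is the Navier--Stokes equation. It is globally well-posed for small data in the scaling invariant spaces $\dot H^{1/2}$, $L^3$ and $\Bp$, by work of Fujita and Kato \cite{FK}, Kato \cite{Ka}, Cannone \cite{Ca} and Chemin \cite{Ch}. For $p>3$, strongly oscillating data of large amplitude are small in the last space.

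For \eqref{eq:mp}, small data results were obtained in pseudo-measure spaces by Ferreira and Villamizar-Roa \cite{FV}, and in Fourier--Besov spaces, see \cite{Zhu} and its references. A local result in Besov--Morrey spaces is given in \cite{FP}. Chen and Miao \cite{CM} proved global well-posedness in $\Bp$ for $2\le p<6$. Song \cite{S1} extended the range to $1\le p<\infty$, and later weakened the assumption on the low frequencies of $\omega_0$ \cite{S2}. Our purpose is to give a simpler proof of the theorem of Chen and Miao.

We first describe the difficulty and the way it is handled here. Put $U=(u,\omega)$ and $\PP U=(\mathbf Pu,\omega)$, where $\mathbf P$ is the Leray projection. Then \eqref{eq:mp} reads
\begin{equation}\label{eq:abs}
\p_tU+A(D)U=-\PP\dv(u\otimes U),\qquad U|_{t=0}=U_0=\PP U_0,
\end{equation}
where $\dv(u\otimes U)=\sum_k\p_k(u_kU)$ and, for $a,b\in\mathbb C^3$,
\begin{equation}\label{eq:A}
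A(\xi)\begin{pmatrix}a\\ b\end{pmatrix}
=\begin{pmatrix}|\xi|^2a-i\xi\times b\\
(|\xi|^2+2)b+(\xi\cdot b)\xi-i\xi\times a\end{pmatrix}.
\end{equation}
The curl terms are not a small perturbation at low frequencies. The bound $|e^{-tA(\xi)}|\le e^{-ct|\xi|^2}$ of \cite{FV} suffices for norms defined on the Fourier side, but Besov spaces call for $L^p$ estimates of the Green matrix $G(t)=\mathcal F^{-1}e^{-tA(\xi)}$. In \cite{CM} the unknowns are transformed so as to obtain a $2\times2$ system, which is solved by the Laplace transform, and the derivatives of the resulting formula are estimated. In \cite{S1,S2} the field $\omega$ is split into its Helmholtz components, high and low frequencies are treated separately, and the latter are decoupled by an effective velocity.

All of this can be avoided. Since $A$ is a Hermitian matrix polynomial of degree two, with quadratic part $A_2$, Taylor's formula gives
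\[
\text{Hermitian part of }A(\xi+i\eta)=A(\xi)-A_2(\eta).
\]
The imaginary shift does not see the coupling terms. Hence the elementary $L^2$ bound persists at complex frequencies, and moving the contour of integration gives a Gaussian bound for $G$ at all times. The nonlinear problem is then solved by one contraction. A time weight in its norm supplies the continuity, the decay, and the $L^\infty$ bound needed for uniqueness.

The tools are classical. Shifting the contour is the standard way to estimate fundamental solutions of parabolic systems \cite{GS,Ei}, and is the Fourier form of Davies' method of exponential weights \cite{Da}. The point here is that for \eqref{eq:A} it loses no factor $e^{Ct}$. The contraction is a weighted version of Chemin's \cite{Ch}; weights depending on $\sqrt t\,|\xi|$ are familiar from the study of analyticity \cite{BBT}. The uniqueness proof adapts the weak--strong argument of Barker \cite{Ba} and Albritton and Barker \cite{AB} for the Navier--Stokes equations. In particular, the idea that iterating Duhamel's formula leads to an $L^2$ bound of order $t^{1/4}$ is taken from there.

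\begin{definition}
For $1\le p<\infty$ and $0<T\le\infty$, the space $E^p_T$ is defined by the norm
\[
\|U\|_{E^p_T}=\|U\|_{\widetilde L^\infty(0,T;\Bp)}+\|U\|_{\widetilde L^1(0,T;\dot B^{\frac3p+1}_{p,\infty})},
\]
and $E^p=E^p_\infty$. The spaces $\widetilde L^r$ are recalled in Section 2.
\end{definition}

The main theorem follows. For $2\le p<6$ it is \cite[Theorem 1.2]{CM}.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$. There are $c,M>0$, depending only on an upper bound for $p$, with the following property. If $\dv u_0=0$ and
\begin{equation}\label{eq:small}
\|u_0\|_{\Bp}+\|\omega_0\|_{\Bp}\le c,
\end{equation}
then \eqref{eq:mp} has a global solution $(u,\omega)\in E^p\cap C\big((0,\infty);\Bp\big)$, and
\[
\|(u,\omega)\|_{L^\infty(0,\infty;\Bp)}\le M\big(\|u_0\|_{\Bp}+\|\omega_0\|_{\Bp}\big).
\]
For any $0<T\le\infty$, it is the only solution in $E^p_T$ with these data.
\end{theorem}

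\begin{remark}
The second solution may be large. The uniqueness argument in \cite[Section 4.4]{CM} needs the $\widetilde L^2(0,t;\dot B^{3/p}_{p,\infty})$ norms of both solutions to be small for small $t$. This does not follow from membership in $E^p$: for $e^{t\Delta}|x|^{-1}$ that norm is independent of $t$. A contraction, likewise, gives uniqueness only in a ball. This is why we use an energy estimate; compare the discussion in \cite{Jia}.
\end{remark}

The two other theorems of \cite{CM} follow in a few more lines. They are not used in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:H}
If in addition $(u_0,\omega_0)\in\dot H^{1/2}$, then, for $c$ small enough independently of the $\dot H^{1/2}$ norm, the solution belongs to $C([0,\infty);\dot H^{1/2})$ and is unique in this class.
\end{theorem}

\begin{theorem}\label{thm:decay}
For every multi-index $\alpha$, the solution of Theorem \ref{thm:main} satisfies
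\[
\|(D^\alpha_xu,D^\alpha_x\omega)(t)\|_{\Bp}\le C_\alpha t^{-|\alpha|/2},\qquad t>0.
\]
\end{theorem}

\noindent{\bf Notation.} All fields are real, and $|\cdot|$ is the Euclidean norm (the operator norm for the $6\times6$ matrices of Section 3). We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $L^r_tL^q$ for $L^r(0,t;L^q)$, and $L^rL^q$ when $t=\infty$. The first three components of $U,V,W$ are called $u,v,w$.

\smallskip
Section 2 fixes the function spaces, and Section 3 contains the Gaussian bound. Theorem \ref{thm:main} is proved in Section 4, and Theorems \ref{thm:H} and \ref{thm:decay} in Sections 5 and 6.

\section{Littlewood--Paley theory and the function spaces}

Let $\Delta_j=\varphi(2^{-j}D)$, $j\in\Z$, be the usual dyadic blocks, with $\varphi$ supported in $\cC=\{\frac34\le|\xi|\le\frac83\}$, and let $S_k=\sum_{j<k}\Delta_j$. The Besov and Chemin--Lerner norms are
\[
\|f\|_{\dot B^s_{p,\infty}}=\sup_j2^{js}\|\Delta_jf\|_p,\qquad
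\|f\|_{\widetilde L^r(0,T;\dot B^s_{p,\infty})}=\sup_j2^{js}\|\Delta_jf\|_{L^r_TL^p}.
\]
As usual, an element of $\Bp$ or of $E^p_T$ is identified with $\sum_j\Delta_jf$, which converges in $\cS'$. We use Bernstein's inequalities in the following form.

\begin{lemma}[{\cite[Lemmas 2.1 and 2.2]{BCD}}]\label{lem:B}
If $\hat f$ is supported in $2^j\cC$ and $1\le p\le q\le\infty$, then
\[
\|f\|_q\le C2^{3j(\frac1p-\frac1q)}\|f\|_p,\qquad
\|\na^Nf\|_p\sim2^{jN}\|f\|_p,\qquad \|\mathbf Pf\|_p\le C\|f\|_p,
\]
with constants depending only on $N\in\N$.
\end{lemma}

Set $h_j(t)=1+2^j\sqrt t$. Directly from this formula,
\begin{equation}\label{eq:h}
h_j(t)\le h_j(t-s)h_j(s)\quad(0\le s\le t),\qquad
\|h_j^{-3}\|_{L^\infty(\R^+)}=4^j\|h_j^{-3}\|_{L^1(\R^+)}=1.
\end{equation}
Summing separately over $2^j\sqrt t\le1$ and $2^j\sqrt t>1$, we also get
\begin{equation}\label{eq:sum}
\sum_{j\in\Z}2^{ja}h_j(t)^{-b}\le C_{a,b}\,t^{-a/2},\qquad 0<a<b.
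\end{equation}
For $N\in\N$, let $X_N\subset E^p$ be the Banach space with norm
\[
\|U\|_{X_N}=\sup_j2^{j(\frac3p-1)}\Big(\|h_j^N\Delta_jU\|_{L^\infty L^p}+4^j\|h_j^N\Delta_jU\|_{L^1L^p}\Big).
\]
Thus $X_0=E^p$, and the norms increase with $N$.

Fix an integer $n\ge3$ with $2n\ge p$. In the range of \cite{CM} one takes $n=3$. The next lemma gives a meaning to the nonlinear terms.

\begin{lemma}\label{lem:Leb}
If $U\in E^p_T$, then $\|U\|_{L_t^{2n/(n-1)}L^{2n}}\le Ct^{\frac1{4n}}\|U\|_{E^p_T}$ for $t<T$. In particular, $u\otimes V\in L^1_tL^n$ for $U,V\in E^p_T$.
\end{lemma}

\begin{proof}
Let $\|U\|_{E^p_T}=1$, $a=1-\frac3{2n}$ and $r=\frac{2n}{n-1}$. By Lemma \ref{lem:B},
\[
\|\Delta_jU\|_{L^\infty_tL^{2n}}\le C2^{ja},\qquad
\|\Delta_jU\|_{L^1_tL^{2n}}\le C2^{ja}\min(t,4^{-j})\le C2^{ja}\,t\,h_j(t)^{-2}.
\]
So $\|\Delta_jU\|_{L^r_tL^{2n}}\le C2^{ja}t^{1/r}h_j(t)^{-2/r}$. Since $0<a<\frac2r$, we can sum by \eqref{eq:sum}, and $\frac1r-\frac a2=\frac1{4n}$. The last assertion holds because $r>2$.
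\end{proof}

\section{The linearized micropolar system}

\begin{proposition}\label{prop:G}
For all $t>0$, $x\in\R^3$ and $N\in\N$,
\[
|\na^NG(t,x)|\le C_N\,t^{-\frac{3+N}2}e^{-\frac{|x|^2}{9t}}.
\]
In particular, $\|\na^NG(t)\|_1\le C_Nt^{-N/2}$.
\end{proposition}

\begin{proof}
For real $\xi$ the matrix $A(\xi)$ is Hermitian. For $z=(a,b)\in\mathbb C^6$,
\begin{equation}\label{eq:coer}
\langle A(\xi)z,z\rangle\ge|\xi|^2|z|^2+2|b|^2-2|\xi||a||b|\ge\tfrac12|\xi|^2|z|^2 .
\end{equation}
The entries of $A$ are polynomials of degree at most two. Hence, for real $\xi$ and $\eta$,
\[
A(\xi+i\eta)=A(\xi)+i\,\eta\cdot\na A(\xi)-A_2(\eta),
\]
where $A_2(\eta)=\operatorname{diag}(|\eta|^2I,\,|\eta|^2I+\eta\eta^T)\le2|\eta|^2$. The middle term is skew-Hermitian, so
\[
\operatorname{Re}\langle A(\xi+i\eta)z,z\rangle\ge\big(\tfrac12|\xi|^2-2|\eta|^2\big)|z|^2.
\]
Differentiating $|e^{-tA(\xi+i\eta)}z|^2$ in $t$, we obtain
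\begin{equation}\label{eq:cplx}
|e^{-tA(\xi+i\eta)}|\le e^{-\frac12t|\xi|^2+2t|\eta|^2}.
\end{equation}
The function $e^{-tA(\zeta)}$ is entire in $\zeta$. By \eqref{eq:cplx} and Cauchy's theorem in each variable, we may replace $\R^3$ by $\R^3+i\eta$ in
\[
D_x^\alpha G(t,x)=(2\pi)^{-3}\int_{\R^3}(i\zeta)^\alpha e^{ix\cdot\zeta}e^{-tA(\zeta)}\,d\zeta .
\]
For $|\alpha|=N$ this gives
\[
|D_x^\alpha G(t,x)|\le e^{-x\cdot\eta+2t|\eta|^2}\int_{\R^3}(|\xi|+|\eta|)^Ne^{-\frac12t|\xi|^2}\,d\xi .
\]
With $\eta=x/(4t)$, the right side is at most $C_Nt^{-\frac{3+N}2}(1+|x|/\sqrt t)^Ne^{-|x|^2/(8t)}$.
\end{proof}

We also write $G(t)$ for convolution with $G(t,\cdot)$. It commutes with $\PP$, because $A(\xi)$ does.

\begin{corollary}\label{cor:G}
For $1\le q\le\infty$ and $N\in\N$,
\begin{align}
\|G(t)\Delta_jf\|_q&\le C_Nh_j(t)^{-N}\|\Delta_jf\|_q,\label{eq:G1}\\
\|G(t)\Delta_j\PP\dv F\|_q&\le C_N2^jh_j(t)^{-N}\|\Delta_jF\|_q,\label{eq:G2}\\
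\|G(t)\PP\dv F\|_q&\le Ct^{-1/2}\|F\|_q\qquad(1<q<\infty).\label{eq:G3}
\end{align}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:B} and Young's inequality,
\[
\|G(t)\Delta_jf\|_q\le C_N2^{-jN}\|\na^NG(t)\|_1\|\Delta_jf\|_q\le C_N(2^j\sqrt t)^{-N}\|\Delta_jf\|_q .
\]
Together with the case $N=0$, this is \eqref{eq:G1}. Lemma \ref{lem:B} then gives \eqref{eq:G2}. Summing \eqref{eq:G2} with $N=2$ by \eqref{eq:sum} gives \eqref{eq:G3}.
\end{proof}

\begin{remark}\label{rem:visc}
For arbitrary $\nu,\mu>0$ and $\chi,\kappa\ge0$, the symbol is still a Hermitian polynomial of degree two. Inequality \eqref{eq:coer} holds with $\min(\nu,\mu)$ in place of $\frac12$, since $4\chi|\xi||a||b|\le\chi|\xi|^2|a|^2+4\chi|b|^2$. Only the constants change in this paper.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

Solutions of \eqref{eq:mp} are understood in the sense of distributions, with $U(t)\to U_0$ in $\cS'$ as $t\to0$. Define
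\[
\cD F(t)=-\int_0^tG(t-s)\PP\dv F(s)\,ds,\qquad B(U,V)=\cD(u\otimes V).
\]
For $U\in E^p_T$ we have $u\otimes U\in L^1_tL^n$ by Lemma \ref{lem:Leb}, and \eqref{eq:mp} is equivalent to
\begin{equation}\label{eq:mild}
U=G(t)U_0+B(U,U).
\end{equation}
Indeed, $\Delta_j\mathbf P$ annihilates $\na\pi$, which is tempered by the equation. So a solution satisfies
\begin{equation}\label{eq:ode}
\p_t\Delta_jU+A(D)\Delta_jU=-\Delta_j\PP\dv(u\otimes U).
\end{equation}
This is an ordinary differential equation in the space of $L^{2n}$ functions with spectrum in $2^j\cC$, on which $A(D)$ is bounded. Solving it and summing over $j$ gives \eqref{eq:mild}. Conversely, \eqref{eq:mild} implies $\PP U=U$ and \eqref{eq:abs}, which is \eqref{eq:mp} with $\pi=(-\Delta)^{-1}\sum_{k,l}\p_k\p_l(u_ku_l)$.

\subsection{A priori estimate}

The main theorem uses only the case $N=2$ of the following proposition. The gain from $N$ to $N+1$ will give the decay estimate.

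\begin{proposition}\label{prop:bil}
For $N\ge2$,
\[
\|G(t)U_0\|_{X_N}\le C_N\|U_0\|_{\Bp},\qquad
\|B(U,V)\|_{X_{N+1}}\le C_N\|U\|_{X_N}\|V\|_{X_N}.
\]
\end{proposition}

\begin{proof}
The first bound follows from \eqref{eq:G1}, with $N+3$ in place of $N$, and \eqref{eq:h}.

For the second, Lemma \ref{lem:B} gives $\|\Delta_jU(t)\|_\infty\le C2^jh_j(t)^{-2}\|U\|_{X_2}$. By \eqref{eq:sum},
\begin{equation}\label{eq:sup}
\|U(t)\|_\infty\le\sum_j\|\Delta_jU(t)\|_\infty\le Ct^{-1/2}\|U\|_{X_2}.
\end{equation}
Hence $\|S_kU(t)\|_\infty\le C\min(2^k,t^{-1/2})\|U\|_{X_2}\le C2^kh_k(t)^{-1}\|U\|_{X_2}$. Now write $F=u\otimes V$ as the telescoping series
\[
F=\sum_k\big(S_{k+1}u\otimes\Delta_kV+\Delta_ku\otimes S_kV\big),
\]
which converges uniformly in $x$ by \eqref{eq:sup}. Its $k$-th term has spectrum in $\{|\xi|\le\frac{16}32^k\}$, so $\Delta_j$ annihilates it unless $k\ge j-2$. Therefore, at time $t$ and for any $1\le q\le\infty$,
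\begin{equation}\label{eq:prod}
\|\Delta_jF\|_q\le C\sum_{k\ge j-2}2^kh_k^{-1}\big(\|U\|_{X_2}\|\Delta_kV\|_q+\|V\|_{X_2}\|\Delta_kU\|_q\big).
\end{equation}
Take $q=p$. Since $h_j\le4h_k$ in this sum, we get
\begin{equation}\label{eq:F}
2^{\frac{3j}p}\|h_j^{N+1}\Delta_jF\|_{L^1L^p}
\le C_N\|U\|_{X_N}\|V\|_{X_N}\sum_{k\ge j-2}2^{\frac{3(j-k)}p}.
\end{equation}
The series converges because $p<\infty$, and its sum does not depend on $j$. On the other hand, by \eqref{eq:G2} and \eqref{eq:h},
\[
h_j(t)^{N+1}\|\Delta_j\cD F(t)\|_p\le C_N2^j\int_0^th_j(t-s)^{-3}\,h_j(s)^{N+1}\|\Delta_jF(s)\|_p\,ds .
\]
Young's inequality in time and \eqref{eq:h} bound $\|\cD F\|_{X_{N+1}}$ by $C_N$ times the supremum over $j$ of the left side of \eqref{eq:F}.
\end{proof}

The constants above are uniform for bounded $p$.

\subsection{Existence}

Let $\varepsilon=\|U_0\|_{\Bp}\le c$, and suppose that $8C_2^2c\le1$, where $C_2$ is the constant of Proposition \ref{prop:bil} for $N=2$. Then $U\mapsto G(t)U_0+B(U,U)$ maps the closed ball of radius $2C_2\varepsilon$ in $X_2$ into itself, with Lipschitz constant at most $4C_2^2\varepsilon\le\frac12$. Its fixed point is a global solution in $X_2\subset E^p$, and
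\[
\|U\|_{L^\infty(0,\infty;\Bp)}\le\|U\|_{X_2}\le2C_2\varepsilon .
\]
By \eqref{eq:sup}, after decreasing $c$ we also have
\begin{equation}\label{eq:half}
\|U(t)\|_\infty\le\frac1{2\sqrt t}.
\end{equation}

To prove continuity, insert $\|\Delta_kU\|_p\le C2^{k(1-\frac3p)}h_k^{-2}$ in \eqref{eq:ode} and \eqref{eq:prod}. As $4^kh_k^{-2}\le t^{-1}$, this yields
\[
2^{j(\frac3p-1)}\|\p_t\Delta_jU\|_p\le C(1+4^j)h_j^{-2}+C\sum_{k\ge j-2}2^{\frac{3(j-k)}p}4^kh_k^{-3}\le C(1+t^{-1}).
\]
Thus $U$ is locally Lipschitz from $(0,\infty)$ to $\Bp$.

\subsection{Uniqueness}

Let $V\in E^p_T$ be any solution with data $U_0$; we may assume $T<\infty$. Put $W=V-U$. By \eqref{eq:mild},
\[
W=\cD F,\qquad F=v\otimes W+w\otimes U,\qquad |F|\le(|U|+|V|)|W|.
\]
Below, $K$ denotes constants which may depend on $V$ but not on $t$.

\smallskip
\noindent{\it Step 1. The difference has finite energy.} We claim that, for $m=1,\dots,n-1$,
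\begin{equation}\label{eq:ind}
\|W\|_{L_t^{2n/(n-m)}L^{2n/m}}\le Kt^{\frac m{4n}}.
\end{equation}
The case $m=1$ is Lemma \ref{lem:Leb}. If \eqref{eq:ind} holds for $m$, then H\"older's inequality and Lemma \ref{lem:Leb} give
\begin{equation}\label{eq:indF}
\|F\|_{L_t^\sigma L^{2n/(m+1)}}\le Kt^{\frac{m+1}{4n}},\qquad\frac1\sigma=1-\frac{m+1}{2n}.
\end{equation}
If $m+1<n$, then $1<\sigma<2$. By the Hardy--Littlewood--Sobolev inequality \cite[Theorem 1.7]{BCD}, convolution with $|t|^{-1/2}$ maps $L^\sigma(\R)$ to $L^\tau(\R)$, where $\frac1\tau=\frac1\sigma-\frac12=\frac{n-m-1}{2n}$. So \eqref{eq:G3} and \eqref{eq:indF} give \eqref{eq:ind} for $m+1$, and the claim follows. For $m=n-1$, \eqref{eq:indF} reads
\[
\|F\|_{L^2_tL^2}\le Kt^{1/4}.
\]
(When $p\le6$, the whole argument is $W\in L^3_tL^6\Rightarrow W\in L^6_tL^3\Rightarrow F\in L^2_tL^2$.)

By \eqref{eq:cplx} with $\eta=0$,
\begin{equation}\label{eq:hat}
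|\widehat{\cD F}(t,\xi)|\le\int_0^te^{-\frac12(t-s)|\xi|^2}|\xi|\,|\hat F(s,\xi)|\,ds .
\end{equation}
Young's inequality in time and Plancherel's theorem now give
\begin{equation}\label{eq:L2}
\|W(t)\|_2+\|\na W\|_{L^2_tL^2}\le3\|F\|_{L^2_tL^2}\le Kt^{1/4}.
\end{equation}

\smallskip
\noindent{\it Step 2. The energy estimate.} We have $W\in L^2_TH^1$ and
\[
\p_tW=-A(D)W-\PP\dv F\in L^2_TH^{-1}.
\]
Hence $\|W\|_2^2$ is absolutely continuous, with derivative $2\langle\p_tW,W\rangle$. By \eqref{eq:coer} and $\PP W=W$,
\[
\frac d{dt}\|W\|_2^2+\|\na W\|_2^2\le2\int(v\otimes W):\na W\,dx+2\int(w\otimes U):\na W\,dx .
\]
For almost every $t$, the field $v$ is divergence free and lies in $L^{2n}$, while $W\in H^1\subset L^{2n/(n-1)}$. So the first integral vanishes, by density of test functions in $H^1$. The second term is at most $\|\na W\|_2^2+\|U\|_\infty^2\|W\|_2^2$. By \eqref{eq:half},
\[
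\frac d{dt}\|W\|_2^2\le\frac1{4t}\|W\|_2^2 .
\]
Thus $t^{-1/4}\|W(t)\|_2^2$ is nonincreasing. By \eqref{eq:L2} it tends to $0$ as $t\to0$. Therefore $W=0$, and Theorem \ref{thm:main} is proved.\qed

\section{Proof of Theorem \ref{thm:H}}

Set
\[
\|U\|_Z=\Big\|2^{j/2}\big(\|\Delta_jU\|_{L^\infty L^2}+4^j\|\Delta_jU\|_{L^1L^2}\big)\Big\|_{\ell^2}.
\]
By \eqref{eq:G1} and \eqref{eq:h}, $\|G(t)U_0\|_Z\le C\|U_0\|_{\dot H^{1/2}}$. By \eqref{eq:G2}, \eqref{eq:prod} with $q=2$, and Young's inequality in time and on $\Z$,
\[
\|B(U,U)\|_Z\le C\Big\|2^{3j/2}\|\Delta_j(u\otimes U)\|_{L^1L^2}\Big\|_{\ell^2}\le C\|U\|_{X_2}\|U\|_Z .
\]
The Picard iterates of Section 4.2, started from $0$, have $X_2$ norm at most $2C_2c$. For small $c$ they are therefore bounded in $Z$, and their limit $U$ lies in $Z$ by Fatou's lemma. Each $\Delta_jU$ is in $C([0,\infty);L^2)$ by \eqref{eq:ode}, and $\sum_j\Delta_jU$ converges in $\dot H^{1/2}$ uniformly in time. Hence $U\in C([0,\infty);\dot H^{1/2})$.

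For uniqueness we follow Monniaux's proof \cite{Mo} of the theorem of Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}. Let $U,V\in C([0,T];\dot H^{1/2})\subset C([0,T];L^3)$ be solutions with the same data. The derivation of \eqref{eq:mild} applies, with $L^{3/2}$ and $L^3$ in place of $L^n$ and $L^{2n}$. So $W=V-U=\cD F$, with $|F|\le(|U|+|V|)|W|$.

Given $\delta>0$, compactness provides $K$ such that $g=(|U|+|V|-K)_+$ satisfies $\|g\|_{L^\infty_TL^3}\le\delta$. Split $F=F_1+F_2$ with $|F_1|\le g|W|$ and $|F_2|\le K|W|$. By \eqref{eq:hat}, $\cD$ maps $L^2_t\dot H^{-1/2}$ to $L^2_t\dot H^{1/2}$ with norm at most $2$. By the Sobolev embedding, it therefore maps $L^2_tL^{3/2}$ to $L^2_tL^3$. Using this for $F_1$ and \eqref{eq:G3} for $F_2$, we find
\[
\|W\|_{L^2_tL^3}\le C\big(\delta+K\sqrt t\big)\|W\|_{L^2_tL^3}.
\]
Choosing $\delta$ and then $t$ small gives $W=0$ on $[0,t]$. Finitely many steps of the same length cover $[0,T]$.\qed

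\section{The decay estimate}

The solution lies in $X_2$. By \eqref{eq:mild}, Proposition \ref{prop:bil} and induction, it lies in every $X_N$, with no further smallness condition. For $|\alpha|=N$, Lemma \ref{lem:B} gives
\[
\|D_x^\alpha U(t)\|_{\Bp}\le C_N\|U\|_{X_N}\sup_j2^{jN}h_j(t)^{-N}\le C_N\|U\|_{X_N}\,t^{-N/2}.
\]
This proves Theorem \ref{thm:decay}.\qed

\end{document}
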